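\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathcal{F}}
\newcommand\haru[2]{\left\langle\,#1\,\middle\vert\,#2\,\right\rangle_{\C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\begin{Large}
Minimal strong generators of orthosymplectic\\ orbifold models of free fields
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm
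\begin{center}
{\bf Abstract}
\end{center}
\begin{small}
In this article, we find a minimal strong generating set of the $OSp(p|2q)$-orbifold model of free fields of weight $h/2$, for all $h$, $p$ and $q$.
The set is finite exactly when $q=0$ or $p\leq1$.
As special cases we prove two conjectures of Linshaw: the $O(n)$-orbifold model of the rank $n$ Heisenberg vertex operator algebra is of type $\mathcal{W}(2,4,\dots,n^2+3n)$, and the simple Kac--Wang--Yan algebra of central charge $-n+\frac12$ is of type $\mathcal{W}(2,4,\dots,4n^2+8n+2)$.
\end{small}

\section{Introduction}
This paper grows out of a computation in \cite{Abe}, where Abe establishes the $C_2$-cofiniteness of the $2$-cyclic permutation orbifold model $(V\otimes V)^{S_2}$.
His decisive step is to rewrite one vector in two ways by means of the associativity formula.
The two results differ by a multiple of a quadratic generator, and once this multiple is seen to be nonzero, the generator can be discarded.
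In \cite{Abe} this is done for products of two quadratic vectors.
For free fields we carry out the rewriting for products of any length, in closed form, and thereby decide exactly which generators are needed.

Abe's theorem was extended to finite solvable groups by Miyamoto \cite{Miy} and to all finite groups by Riesen \cite[Corollary 7.1]{Rie}.
Orbifold models of the standard free field algebras by reductive groups are known to be finitely strongly generated (\cite{Lin13}, \cite{Lin16}, \cite{CL17}).
Such theorems do not give a minimal generating set.
The basic example is the Heisenberg vertex operator algebra $\mathcal{H}(n)$ of rank $n$ with its full automorphism group $O(n)$.
Linshaw \cite{Lin12} conjectured that $\mathcal{H}(n)^{O(n)}$ is of type $\mathcal{W}(2,4,\dots,n^2+3n)$.
The case $n=1$ is in \cite{DN}.
He reduced the conjecture to the nonvanishing of a rational number $R_n$, found a recursion for it, and checked the cases $n\leq6$ (\cite{Lin12}, \cite{Lin13}).

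The corresponding problem is solved for free fermions and $\beta\gamma$-systems in \cite{Lin16} and for symplectic fermions in \cite{CL17}.
For the supergroup $OSp(1|2n)$, the type $\mathcal{W}(2,4,\dots,4n^2+8n+2)$ is conjectured in \cite{Lin16} and proved there for $n=1$.
Creutzig and Linshaw \cite{CL22} study the same orbifold models for fields of arbitrary weight, as large level limits of cosets of $\mathcal{W}$-algebras.
They obtain the type for the higher weight analogues of the three solved families, and finite generation for the others.
Strong generators pass from the limit to generic levels but not conversely, so information on generic cosets does not decide the question.
To our knowledge both conjectures have remained open.

We treat all these cases together.
Let $W=W_h(p|2q)$ be the $OSp(p|2q)$-orbifold model of free fields of weight $h/2$ in the standard representation, and set
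\begin{align}\label{N0}
N_0=\begin{cases}(p+1)(q+1)(h+p)&\text{if $h$ is even},\\ (p+1)(q+1)(h+2q+1)&\text{if $h$ is odd}.\end{cases}
\end{align}
We prove that if $q=0$ or $p\leq1$, then a minimal strong generating set of $W$ consists of one vector of each even weight $N$ with $h\leq N<N_0$.
For all other $p$ and $q$, one vector of every even weight $N\geq h$ is needed.

Let us describe the proof.
The space $W$ is a quotient of a polynomial ring $P$ in quadratic variables $E_{ab}$.
Modulo $C_1(W)$, the identity of \cite[Lemma 2.1]{Abe} lowers the degree of a monomial by one.
Its coefficients are entries of the matrix
\begin{align}\label{defg}
g=(g_{ab})_{a,b\geq0},\qquad g_{ab}=\frac{(-1)^a}{a+b+h}.
\end{align}
Iterating it gives, in essence, Linshaw's recursion.
We show by one partial fraction identity that the recursion is solved by a linear form $\Phi$ on $P$ with generating function $\log\det(1+Ag)$.
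The generator of weight $N$ can be discarded if and only if $\Phi$ is nonzero on some relation of weight $N$.
We then evaluate $\Phi$ on the first relation, which is a power of a determinant or of a Pfaffian.
For example, we obtain
\[
R_n=(n+2)!\,\bigl(F(1)+F'(1)\bigr),
\]
where $F(t)$ is the determinant of an explicit pencil of matrices.
The Hilbert matrix is positive definite, and this forces $F'(1)/F(1)\leq-6$.
Hence $R_n\neq0$.

The plan of passing from a classical relation to the removal of a generator, and then raising its weight, is Linshaw's.
Evaluating determinants with anticommuting variables is a standard device, used for Cayley-type identities in \cite{CSS}.
The new points are the closed form of $\Phi$ and its evaluation.

The sections are arranged as follows.
Section \ref{Sect2} fixes notation on strong generators.
In Section \ref{Sect3} we introduce the orbifold models and the form $\Phi$, and prove a criterion for discarding a generator.
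The main theorem is stated and proved in Section \ref{Sect4}.
In Section \ref{Sect5} we deduce the two conjectures.
The Appendix lists the first values of $R_n$, which are not needed in the proofs.

\section{Preliminaries}\label{Sect2}
Let $W=\bigoplus_{d\geq0}W_d$ be a graded vertex algebra over $\C$ with $W_0=\C\1$.
We write $W_+=\bigoplus_{d>0}W_d$ and $Ta=a_{(-2)}\1$, so that $n!\,a_{(-n-1)}=(T^na)_{(-1)}$.
We use the following case of the associativity formula:
\begin{align}\label{assoc}
(b_{(-1)}a)_{(-n)}u=\sum_{i\geq0}\bigl(b_{(-1-i)}a_{(-n+i)}u+a_{(-n-1-i)}b_{(i)}u\bigr).
\end{align}
For a subset $\Sigma$ of $W_+$, let $\langle\Sigma\rangle^{str}$ be the span of the vectors $a^1_{(-n_1)}\cdots a^r_{(-n_r)}\1$ with $r\geq0$, $a^i\in\Sigma$ and $n_i\geq1$.
The set $\Sigma$ {\em strongly generates} $W$ if $\langle\Sigma\rangle^{str}=W$.
Put
\[
C_1(W)=\haru{a_{(-1)}b,\ Ta}{a,b\in W_+}.
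\]
The next lemma is well known (cf.\ \cite{Li}).
We include a proof since $W$ need not have a Virasoro vector.

\begin{lemma}\label{C1}
(1) Let $J\subset W_+$ be a graded subspace with $TJ\subset J$ which strongly generates $W$.
Then $C_1(W)$ is equal to
\[
C_J=TJ+\haru{a_{(-1)}u}{a\in J,\ u\in W_+}.
\]
(2) A set $\Sigma$ of homogeneous vectors of $W_+$ strongly generates $W$ if and only if its image spans $W_+/C_1(W)$.
\end{lemma}
\begin{proof}
Let $J\subset W_+$ be any graded subspace with $TJ\subset J$, and let $a\in\langle J\rangle^{str}\cap W_+$.
We claim that $a_{(-n)}u\in C_J$ if $n\geq2$, or if $n=1$ and $u\in W_+$.
For $a\in J$ this is clear.
Otherwise we may assume that $a=b_{(-1)}a'$, where $b\in J$ and $a'$ is a shorter monomial of positive weight.
Then every term of \eqref{assoc} lies in $C_J$, by the first case or by induction on the length.
This proves the claim, and (1) follows.

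For (2), let $J$ be the span of all $T^n\Sigma$.
If $\Sigma$ strongly generates $W$, then $W_+=J+C_J$, so $\Sigma$ spans $W_+/C_1(W)$.
Conversely, suppose that $\Sigma$ spans this quotient and that $W_i\subset\langle J\rangle^{str}$ for $i<d$.
By the claim, $C_1(W)\cap W_d\subset C_J\cap W_d\subset\langle J\rangle^{str}$.
Hence $W_d\subset\langle J\rangle^{str}=\langle\Sigma\rangle^{str}$.
\end{proof}

Thus the minimal homogeneous strong generating sets are the lifts of homogeneous bases of $W_+/C_1(W)$.
If such a basis has weights $d_1,\dots,d_k$, then $W$ is said to be of {\em type} $\mathcal{W}(d_1,\dots,d_k)$.

\section{Orthosymplectic orbifold models}\label{Sect3}
Fix integers $h\geq1$ and $p,q\geq0$, and put $\e=(-1)^h$.
Let $X$ be a superspace of dimension $(p|2q)$ if $h$ is even and of dimension $(2q|p)$ if $h$ is odd.
Let $B$ be a nondegenerate even bilinear form on $X$ with
\[
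B(w,v)=\e(-1)^{\tilde v}B(v,w),
\]
where $\tilde v$ is the parity of $v$.
So $B$ is symmetric on the part of dimension $p$ and skew on the part of dimension $2q$.
Its isometry supergroup is $G=OSp(p|2q)$, with underlying group $O(p)\times Sp(2q)$.

Let $U$ be a vector space with basis $e_0,e_1,\dots$, and let $\F$ be the supersymmetric algebra of $X\otimes U$.
We write $v_a=v\otimes e_a$ and give it the weight $a+h/2$.
The space $\F$ is a vertex superalgebra with $Tv_a=v_{a+1}$ and
\begin{align}\label{field}
Y(v_0,z)=\sum_{a\geq0}\frac{z^a}{a!}\,v_a+\sum_{c\geq0}(c+h-1)!\,z^{-c-h}\,\partial_{v,c}.
\end{align}
Here $\partial_{v,c}$ is the superderivation with $\partial_{v,c}w_d=\delta_{c,d}B(v,w)$.
For $h=2$ we get $p$ free bosons and $q$ pairs of symplectic fermions.
For $h=1$ we get $p$ free fermions and a $\beta\gamma$-system of rank $q$.
The orbifold model is $W=W_h(p|2q)=\F^G$.

Take homogeneous bases $\{v^i\}$ and $\{w^i\}$ of $X$ with $B(w^i,v^j)=\delta_{i,j}$.
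The symmetry of $B$ gives
\begin{align}\label{casimir}
\sum_iv^i\otimes w^i=\e\sum_i(-1)^{\tilde v^i}w^i\otimes v^i.
\end{align}
Let $P$ be the commutative algebra generated by $E_{ab}$ $(a,b\geq0)$ subject to $E_{ba}=\e E_{ab}$.
It has a grading by degree, and a grading $P=\bigoplus_NP_N$ by weight in which $E_{ab}$ has weight $a+b+h$.
Put $P_+=\bigoplus_{N>0}P_N$.
By \eqref{casimir} there is a homomorphism of supercommutative algebras
\[
\pi:P\rightarrow\F,\qquad \pi(E_{ab})=\sum_iv^i_aw^i_b.
\]
The first fundamental theorem of invariant theory for $G$ states that the image of $\pi$ is $W$ (\cite{Weyl}, \cite{Ser}, \cite{LZ17}).
In particular $W$ is purely even, $\Z$-graded, and $W_0=\C\1$.

A linear map $D:U\rightarrow U$, $De_c=\sum_dD_{dc}e_d$, induces derivations of $\F$ and of $P$ by acting on the lower indices.
We denote both by $D$.
They commute with $\pi$, so $D$ preserves $\Ker\pi$.
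With $g$ as in \eqref{defg}, define
\[
D^{ab}e_c=(g_{bc}+\e g_{ac})\,e_{a+b+c+h}.
\]
The following is the identity of \cite[Lemma 2.1]{Abe} in our setting.

\begin{lemma}\label{abe}
For $a,b\geq0$ and $u\in P$,
\[
\pi(E_{ab})_{(-1)}\pi(u)=\pi\bigl(E_{ab}u+D^{ab}u\bigr).
\]
\end{lemma}
\begin{proof}
The operator $\pi(E_{ab})_{(-1)}$ is the constant term of the sum over $i$ of the normally ordered products of $Y(v^i_a,z)$ and $Y(w^i_b,z)$.
By \eqref{field},
\[
Y(v_a,z)=\sum_{k\geq0}\frac{z^k}{k!}\,v_{a+k}+(-1)^a\sum_{c\geq0}(a+c+h-1)!\,z^{-a-c-h}\,\partial_{v,c}.
\]
The two creation parts contribute multiplication by $\pi(E_{ab})$, and the two annihilation parts contribute nothing.
The mixed terms contribute
\[
\sum_{c}g_{bc}\sum_iv^i_{a+b+c+h}\,\partial_{w^i,c}+\sum_cg_{ac}\sum_i(-1)^{\tilde v^i}w^i_{a+b+c+h}\,\partial_{v^i,c}.
\]
The operator $\sum_iv^i_d\,\partial_{w^i,c}$ is the derivation which replaces the index $c$ by $d$.
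Hence by \eqref{casimir} the displayed sum is $D^{ab}$.
\end{proof}

The derivation $D^{ab}$ preserves the degree.
So induction on the degree shows that the span $J$ of the vectors $\pi(E_{ab})$ strongly generates $W$.
It is stable under $T$.
By Lemma \ref{C1} (1) we have $C_1(W)=\pi(C)$, where
\begin{align}\label{defC}
C=\haru{E_{a+1,b}+E_{a,b+1},\ \ E_{ab}u+D^{ab}u}{a,b\geq0,\ u\in P_+}.
\end{align}

We now construct a linear form which vanishes on $C$.
For a matrix $A=(A_{ab})_{a,b\geq0}$ with finitely many nonzero entries and $A^\top=\e A$, set $E(A)=\frac12\sum_{a,b}A_{ab}E_{ab}$.
This identifies the space of such matrices with the degree one part of $P$.
The variable $E_{ab}$ corresponds to $A^{ab}=e_{ab}+\e e_{ba}$, where the $e_{ab}$ are matrix units.
Define $\Phi:P_+\rightarrow\C$ by
\begin{align}\label{defPhi}
\Phi\bigl(E(A_1)\cdots E(A_r)\bigr)=\frac{(-1)^{r-1}}{r}\sum_{\sigma\in S_r}\tr\bigl(A_{\sigma(1)}g\,A_{\sigma(2)}g\cdots A_{\sigma(r)}g\bigr).
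\end{align}
Up to the sign, this is a sum over the $(r-1)!$ cyclic orders of the factors.
In particular,
\begin{align}\label{power}
\Phi\bigl(E(A)^r\bigr)=(-1)^{r-1}(r-1)!\,\tr\bigl((Ag)^r\bigr).
\end{align}
By multilinearity, \eqref{power} also holds when $A$ has entries in a commutative $\C$-algebra.
In degree one, with $N=a+b+h$,
\begin{align}\label{degone}
\Phi(E_{ab})=g_{ba}+\e g_{ab}=\begin{cases}2(-1)^b/N&\text{if $N$ is even},\\0&\text{if $N$ is odd}.\end{cases}
\end{align}

For $u\in P_+$ and a matrix $g'$, let $\Phi(u;g')$ be the derivative of \eqref{defPhi} with respect to $g$ in the direction $g'$.
It is obtained by replacing one factor $g$ by $g'$ in all possible ways.
We have
\begin{align}\label{rules}
\Phi(E(A)u)=-\Phi(u;gAg),\qquad \Phi(Du)=\Phi(u;D^\top g+gD).
\end{align}
The first formula holds because a cyclic order of $r+1$ factors is a cyclic order of $r$ factors together with a place for the new one.
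The second follows from $DE(A)=E(DA+AD^\top)$.

\begin{lemma}\label{key}
The form $\Phi$ vanishes on $C$.
\end{lemma}
\begin{proof}
By \eqref{degone}, $\Phi(E_{a+1,b}+E_{a,b+1})=0$.
By \eqref{rules} it remains to prove
\begin{align}\label{riccati}
gA^{ab}g=(D^{ab})^\top g+gD^{ab}.
\end{align}
Fix $c,d\geq0$, and put $k=a+b+h$, $x=a+d+h$ and $y=b+c+h$.
Then $x+y=c+d+k+h$.
Multiplying the identity $\frac1{xy}=\frac1{y(x+y)}+\frac1{x(x+y)}$ by $(-1)^{b+d}$, we get
\[
g_{da}g_{bc}=g_{d,c+k}\,g_{bc}+\e g_{ad}\,g_{d+k,c}.
\]
Add to this $\e$ times the same identity with $a$ and $b$ exchanged.
The result is
\[
g_{da}g_{bc}+\e g_{db}g_{ac}=g_{d,c+k}(g_{bc}+\e g_{ac})+(g_{bd}+\e g_{ad})g_{d+k,c},
\]
which is the $(d,c)$-entry of \eqref{riccati}.
\end{proof}

For even $N\geq h$, set $j_N=\pi(E_{N-h,0})\in W_N$.

\begin{theorem}\label{criterion}
The vectors $j_N$ span $W_+/C_1(W)$.
For even $N\geq h$ and $u\in P_N$,
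\begin{align}\label{reduction}
\pi(u)\equiv\tfrac N2\,\Phi(u)\,j_N\mod C_1(W).
\end{align}
Moreover $j_N\in C_1(W)$ if and only if $\Phi$ is nonzero on $P_N\cap\Ker\pi$.
\end{theorem}
\begin{proof}
By \eqref{defC}, every element of $P_+$ is congruent modulo $C$ to an element of degree one, and $E_{ab}\equiv(-1)^bE_{a+b,0}$.
In particular,
\[
E_{N-h,0}=\e E_{0,N-h}\equiv(-1)^NE_{N-h,0}.
\]
So $P_N\subset C$ for odd $N$, and $P_N/(P_N\cap C)$ is spanned by $E_{N-h,0}$ for even $N\geq h$.
Since $\Phi(C)=0$ and $\Phi(E_{N-h,0})=2/N$, we obtain \eqref{reduction} and $P_N\cap C=P_N\cap\Ker\Phi$.
The last assertion follows from $W_+/C_1(W)\cong P_+/(C+\Ker\pi)$.
\end{proof}

\begin{lemma}\label{raise}
If $j_N\in C_1(W)$, then $j_{N+2}\in C_1(W)$.
\end{lemma}
\begin{proof}
Define $Le_c=(c+h/2)e_c$ and $De_c=(c+1+h/2)e_{c+2}$.
Both $L^\top g+gL$ and $D^\top g+gD$ have $(d,c)$-entry $(-1)^d$.
Hence for $u\in P_N$, \eqref{rules} gives $\Phi(Du)=\Phi(Lu)=N\Phi(u)$.
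Since $D$ maps $P_N\cap\Ker\pi$ into $P_{N+2}\cap\Ker\pi$, the lemma follows from Theorem \ref{criterion}.
\end{proof}

\section{Minimal strong generators of $W_h(p|2q)$}\label{Sect4}
Let $N_0$ be the even integer in \eqref{N0}.
This section is devoted to the main theorem.

\begin{theorem}\label{main}
(1) If $q=0$ or $p\leq1$, then the vectors $j_N$ with $N$ even and $h\leq N<N_0$ form a minimal strong generating set of $W_h(p|2q)$.

(2) If $p\geq2$ and $q\geq1$, then the vectors $j_N$ with $N$ even and $N\geq h$ form a minimal strong generating set of $W_h(p|2q)$.
In particular, $W_h(p|2q)$ is not finitely strongly generated.
\end{theorem}

Part (1) rests on Theorems \ref{SFT} and \ref{premain} below.
The latter is proved in Sections \ref{Sect4.2} and \ref{Sect4.3}, and the proof of Theorem \ref{main} is completed in Section \ref{Sect4.4}.

\subsection{Known facts}\label{Sect4.1}
As a $\mathfrak{gl}(U)$-module, $P$ is the multiplicity free sum of the Schur modules $P[\lambda]$.
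Here $\lambda$ runs over the Young diagrams with even rows if $h$ is even, and with even columns if $h$ is odd (see \cite{Howe}).
The second fundamental theorem of invariant theory describes $\Ker\pi$ as follows.

\begin{theorem}\label{SFT}{\rm(\cite{Weyl}, \cite{Ser}, \cite{LZ21})}
Let $\lambda^0$ be the rectangle with $p+1$ rows and $2q+2$ columns if $h$ is even, and its transpose if $h$ is odd.
Then $\Ker\pi$ is the sum of the $P[\lambda]$ with $\lambda\supset\lambda^0$.
\end{theorem}

The least weight occurring in $P[\lambda]$ is $\sum_i\lambda_i(i-1+h/2)$, and for $\lambda^0$ this is $N_0$.
Hence $P_N\cap\Ker\pi=0$ for $N<N_0$.
In weight $N_0$, the kernel contains the highest weight vector of $P[\lambda^0]$, namely
\begin{align}\label{Omega}
\Omega=\begin{cases}\bigl(\det(E_{ab})_{0\leq a,b\leq p}\bigr)^{q+1}&\text{if $h$ is even},\\ \bigl(\Pf(E_{ab})_{0\leq a,b\leq2q+1}\bigr)^{p+1}&\text{if $h$ is odd}.\end{cases}
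\end{align}
We shall prove the following.

\begin{theorem}\label{premain}
If $q=0$ or $p\leq1$, then $\Phi(\Omega)\neq0$.
\end{theorem}

\subsection{Proof of Theorem \ref{premain} for determinants}\label{Sect4.2}
Here we treat the two cases in which $\Omega$ is the determinant $\Delta_r=\det(E_{ab})_{0\leq a,b<r}$.
These are $h$ even, $q=0$, $r=p+1$, and $h$ odd, $p=1$, $r=2q+2$.

Only the upper left $r\times r$ block of $g$ matters.
Let $S$ and $K$ be its symmetric and skew parts, and set
\[
F(t)=\det(S+tK)=\sum_jf_jt^{2j}.
\]
The polynomial $F$ is even since a determinant is invariant under transposition.

\begin{lemma}\label{angles}
We have $F(1)\neq0$.
If $r=1$ then $F'(1)=0$, and if $r\geq2$ then $F'(1)/F(1)\leq-6$.
\end{lemma}
\begin{proof}
The matrix $H=(1/(a+b+h))_{0\leq a,b<r}$ is the Gram matrix of $1,x,\dots,x^{r-1}$ in $L^2([0,1],x^{h-1}dx)$.
Multiply the $a$-th row of $S+tK$ by $(-1)^a$.
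We obtain $H$ with its entries for odd $a+b$ multiplied by $t$.
Let $\rho_1\geq\rho_2\geq\cdots\geq0$ be the cosines of the principal angles between the span of the even powers and the span of the odd powers.
These subspaces meet only in $0$, so $\rho_i<1$.
Passing to orthonormal bases of principal vectors, we get
\[
F(t)=F(0)\prod_i(1-\rho_i^2t^2),\qquad F(0)\neq0.
\]
For $r=1$ the product is empty.
For $r\geq2$, $\rho_1$ is at least the cosine of the angle between $1$ and $x$, so $\rho_1^2\geq h(h+2)/(h+1)^2\geq3/4$.
Hence $-F'(1)/F(1)=\sum_i2\rho_i^2/(1-\rho_i^2)\geq6$.
\end{proof}

Let $\tau_m(z,y)$ be the polynomial with $\tau_m(\alpha+\beta,\alpha\beta)=\alpha^m+\beta^m$.
For a $2\times2$ matrix $Q$ over a commutative ring, $\tr(Q^m)=\tau_m(\tr Q,\det Q)$.
We have $\partial_z\tau_m=m(\alpha^m-\beta^m)/(\alpha-\beta)$, and $\tau_m(0,y)=0$ for odd $m$.
Therefore, for even $m\geq2$,
\begin{align}\label{tau}
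\int_0^1\tau_m(z\omega,y)\,d\omega=\frac1z\left(\frac{\tau_{m+1}(z,y)}{m+1}-\frac{y\,\tau_{m-1}(z,y)}{m-1}\right).
\end{align}

\begin{proposition}\label{det}
(1) If $h$ is even, then $\Phi(\Delta_r)=2(r-1)!\,\bigl(F(1)+F'(1)\bigr)$.

(2) If $h$ is odd and $r$ is even, then $\Phi(\Delta_r)=2(r-2)!\,\bigl((r-1)F(1)-F'(1)\bigr)$.
\end{proposition}
\begin{proof}
We work in the exterior algebra on $\xi_a,\zeta_a$ $(0\leq a<r)$, and regard $\xi$ and $\zeta$ as column vectors.
Let $I(f)$ be the coefficient of $\prod_a\xi_a\zeta_a$ in $f$.
For a matrix $M$ with commuting entries, $I((\xi^\top M\zeta)^r)=r!\det M$.
Set
\[
s=\xi^\top S\zeta,\quad\kappa=\xi^\top K\zeta,\quad\kappa_+=\xi^\top K\xi,\quad\kappa_-=\zeta^\top K\zeta,\quad\theta=\kappa^2-\kappa_+\kappa_-.
\]

We have $\sum E_{ab}\xi_a\zeta_b=E(A)$ for $A=\xi\zeta^\top-\e\zeta\xi^\top$.
The matrix $A$ is the product of the $r\times2$ matrix $(\xi,\zeta)$ and the $2\times r$ matrix with rows $\zeta^\top$ and $-\e\xi^\top$.
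Their entries are odd, so $\tr((Ag)^r)=-\tr(Q^r)$, where
\[
Q=\begin{pmatrix}\zeta^\top g\xi&\zeta^\top g\zeta\\-\e\xi^\top g\xi&-\e\xi^\top g\zeta\end{pmatrix}=\begin{pmatrix}\kappa-s&\kappa_-\\-\e\kappa_+&-\e(\kappa+s)\end{pmatrix}.
\]
Thus \eqref{power} gives
\begin{align}\label{PhiQ}
\Phi(\Delta_r)=\frac1r\,I\bigl(\tr((-Q)^r)\bigr).
\end{align}

Next we compute $I$ on monomials in $s$, $\kappa$ and $\theta$.
From $I((s+t\kappa)^r)=r!F(t)$ we get $I(s^{r-2j}\kappa^{2j})=(2j)!(r-2j)!f_j$.
Let $\nabla$ be the even derivation with $\nabla\xi_a=\zeta_a$ and $\nabla\zeta_a=0$.
It preserves the degree and kills $\prod_a\xi_a\zeta_a$, so $I\circ\nabla=0$.
We have $\nabla\kappa_+=2\kappa$, $\nabla\kappa=\kappa_-$ and $\nabla\kappa_-=\nabla s=\nabla\theta=0$.
Hence
\[
\nabla(\kappa_+\kappa^{b+1})=(b+3)\kappa^{b+2}-(b+1)\kappa^b\theta,
\]
and so $(b+1)I(s^a\kappa^b\theta^{l+1})=(b+3)I(s^a\kappa^{b+2}\theta^l)$.
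By iteration, for $0\leq i\leq j\leq r/2$,
\begin{align}\label{moments}
I(s^{r-2j}\kappa^{2i}\theta^{j-i})=\frac{\mu_j}{2i+1},\qquad\mu_j=(2j+1)!\,(r-2j)!\,f_j.
\end{align}

(1) For $\e=1$, the matrix $-Q$ has trace $2s$ and determinant $s^2-\theta$.
So $\tr((-Q)^r)=2\sum_j\binom r{2j}s^{r-2j}\theta^j$.
By \eqref{PhiQ} and \eqref{moments}, $\Phi(\Delta_r)=2(r-1)!\sum_j(2j+1)f_j$, as asserted.

(2) For $\e=-1$ and even $r$, we have $\tr((-Q)^r)=\tau_r(2\kappa,\theta-s^2)$.
This is a linear combination of the monomials in \eqref{moments}.
Substitute $s=1$, $\kappa=\omega x$, $\theta=x^2$, and note that $\frac1{2i+1}=\int_0^1\omega^{2i}d\omega$.
We see that $I(\tr((-Q)^r))=\sum_jc_j\mu_j$, where
\[
\sum_jc_jx^{2j}=\int_0^1\tau_r(2\omega x,x^2-1)\,d\omega.
\]
We apply \eqref{tau} with $\tau_m(2x,x^2-1)=(x+1)^m+(x-1)^m$, and find
\begin{align*}
c_j&=\frac1{r+1}\binom{r+1}{2j+1}+\frac1{r-1}\left(\binom{r-1}{2j+1}-\binom{r-1}{2j-1}\right)\\
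&=\binom r{2j}\frac{2(r-1-2j)}{(2j+1)(r-1)}.
\end{align*}
Therefore $\Phi(\Delta_r)=2(r-2)!\sum_j(r-1-2j)f_j$.
\end{proof}

By Lemma \ref{angles}, both numbers in Proposition \ref{det} are nonzero.
This proves Theorem \ref{premain} in the two cases of this section.

\subsection{Proof of Theorem \ref{premain} for the other relations}\label{Sect4.3}
Four cases remain.
The first three recover known results, and we include them for completeness.
For $r=2$ the polynomial $F$ satisfies
\begin{align}\label{two}
F(0)=-\frac1{h(h+2)},\qquad F(1)=\frac{F(0)}{(h+1)^2}<0.
\end{align}

\begin{lemma}\label{easy}
We have $\Phi(\Omega)\neq0$ if $p=0$, and also if $h$ is odd and $q=0$.
\end{lemma}
\begin{proof}
Let $h$ be even and $p=0$.
Then $\Omega=E_{00}^{q+1}$, and $\Phi(\Omega)=(-1)^qq!\,(2/h)^{q+1}$ by \eqref{power}.

Let $h$ be odd and $q=0$.
Then $\Omega=E(A^{01})^{p+1}$.
The $2\times2$ block of $A^{01}g$ has trace $-2/(h+1)$ and determinant $F(1)<0$.
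So its eigenvalues are real and have different absolute values.
Hence $\tr((A^{01}g)^{p+1})\neq0$.

Let $h$ be odd and $p=0$, and put $m=q+1$.
Take anticommuting variables $\xi_0,\dots,\xi_{2m-1}$ and $A=2\xi\xi^\top$.
Then $E(A)^m=2^mm!\,\Omega\,\xi_0\cdots\xi_{2m-1}$ and $\tr((Ag)^m)=-2^m(\xi^\top K\xi)^m$, with $K$ of size $2m$.
So $\Phi(\Omega)=(-2)^m(m-1)!\Pf K$.
The entry $K_{ab}$ vanishes when $a+b$ is even, and hence
\[
\Pf K=\pm\det\Bigl(\frac1{2i+2j+1+h}\Bigr)_{0\leq i,j<m}.
\]
This is the Gram determinant of the functions $x^{2i}$ in $L^2([0,1],x^hdx)$, so it is nonzero.
\end{proof}

\begin{lemma}\label{sphere}
We have $\Phi(\Omega)\neq0$ if $h$ is even and $p=1$.
\end{lemma}
\begin{proof}
Here $\Omega=\Delta_2^m$ with $m=q+1$.
For a point ${\bf n}=(n_1,n_2,n_3)$ of the unit sphere in $\mathbb{R}^3$, set
\[
A=\begin{pmatrix}n_1+\sqrt{-1}\,n_2&\sqrt{-1}\,n_3\\ \sqrt{-1}\,n_3&n_1-\sqrt{-1}\,n_2\end{pmatrix}.
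\]
Then $\det A=1$ and $E(A)={\bf n}\cdot{\bf y}$, where
\[
{\bf y}=\tfrac12\bigl(E_{00}+E_{11},\ \sqrt{-1}(E_{00}-E_{11}),\ 2\sqrt{-1}E_{01}\bigr),\qquad{\bf y}\cdot{\bf y}=\Delta_2.
\]
For any triple ${\bf y}$ of commuting elements, the mean of $({\bf n}\cdot{\bf y})^{2l}$ over the sphere is $({\bf y}\cdot{\bf y})^l\int_0^1\omega^{2l}d\omega$.
So $\Omega$ is $2m+1$ times the mean of $E(A)^{2m}$.
By \eqref{power}, $\Phi(\Omega)$ is a nonzero multiple of the mean of $\tau_{2m}(\tr(AS),F(1))$.

Now $\tr(AS)=2\,{\bf n}\cdot{\bf s}$, where ${\bf s}$ is obtained from ${\bf y}$ by replacing $E_{ab}$ by $S_{ab}$.
By \eqref{two}, ${\bf s}\cdot{\bf s}=F(0)=(h+1)^2F(1)$.
Since $\tau_{2m}(z,y)$ is homogeneous of degree $m$ in $z^2$ and $y$, the mean in question is
\[
F(1)^m\int_0^1\tau_{2m}(2(h+1)\omega,1)\,d\omega=\frac{F(1)^m}{2(h+1)}\left(\frac{\alpha^{2m+1}+\alpha^{-2m-1}}{2m+1}-\frac{\alpha^{2m-1}+\alpha^{-2m+1}}{2m-1}\right).
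\]
Here we used \eqref{tau}, and $\alpha=h+1+\sqrt{h(h+2)}>5$.
The ratio of the two numerators in the parentheses exceeds $\alpha^2/2$, while $(2m+1)/(2m-1)\leq3$.
Hence the expression in the parentheses is positive.
\end{proof}

This finishes the proof of Theorem \ref{premain}.

\subsection{Proof of the main theorem}\label{Sect4.4}
One more lemma is needed, for part (2).

\begin{lemma}\label{super}
If $p\geq2$ and $q\geq1$, then $\Phi$ vanishes on $\Ker\pi$.
\end{lemma}
\begin{proof}
Write $X$ as an orthogonal sum $X'\oplus X''$ with $\dim X'=(2|2)$.
Setting the variables of $X''\otimes U$ equal to zero turns $\pi$ into the corresponding map for $X'$.
So we may assume that $X=X'$.
Choose hyperbolic bases $\{x,\bar x\}$ of the even part and $\{\psi,\bar\psi\}$ of the odd part, normalized so that
\[
\pi(E(A))=\sum_{a,b}A_{ab}(\bar x_ax_b+\bar\psi_a\psi_b).
\]
Define a linear map $\gamma:\F\rightarrow\C[t]$ by
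\[
\gamma\Bigl(\prod_{i=1}^k\bar x_{a_i}x_{b_i}\prod_{i=1}^l\bar\psi_{c_i}\psi_{d_i}\Bigr)=(-t)^k\per(g_{b_ia_j})\det(g_{d_ic_j}),
\]
and by zero on the monomials which are not of this form.
Expanding the permanent and the determinant by cycles, we get the identity of formal power series in the entries of $A$
\[
\sum_{r\geq0}\frac{\gamma(\pi(E(A)^r))}{r!}=\exp\Bigl(\sum_{l\geq1}\frac{(-1)^{l-1}(1-t^l)}{l}\tr((Ag)^l)\Bigr).
\]
The derivative of the right hand side at $t=1$ is $\sum_l(-1)^l\tr((Ag)^l)$.
The powers $E(A)^r$ span the degree $r$ part of $P$.
So by \eqref{power}, every $u\in P$ of degree $r\geq1$ satisfies
\[
r\,\Phi(u)=-\frac{d}{dt}\gamma(\pi(u))\Big|_{t=1}.
\]
Since $\Ker\pi$ is graded by degree, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{C1} (2) and Theorem \ref{criterion}, the vectors $j_N$ which do not lie in $C_1(W)$ form a minimal strong generating set.

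(1) For $N<N_0$ we have $P_N\cap\Ker\pi=0$ by Theorem \ref{SFT}, so $j_N\notin C_1(W)$.
The relation $\Omega$ has weight $N_0$, and $\Phi(\Omega)\neq0$ by Theorem \ref{premain}.
So $j_{N_0}\in C_1(W)$.
By Lemma \ref{raise}, $j_N\in C_1(W)$ for every even $N\geq N_0$.

(2) By Lemma \ref{super} and Theorem \ref{criterion}, no $j_N$ lies in $C_1(W)$.
\end{proof}

\section{The Heisenberg and Kac--Wang--Yan algebras}\label{Sect5}
Let $\alpha^1,\dots,\alpha^n$ be orthonormal generators of $\mathcal{H}(n)$.
We have $\mathcal{H}(n)^{O(n)}=W_2(n|0)$, and $N_0=(n+1)(n+2)$.
Theorem \ref{main} (1) gives the conjecture of \cite{Lin12}.

\begin{corollary}
For every $n\geq1$, the vectors $\sum_{i=1}^n(T^{N-2}\alpha^i)_{(-1)}\alpha^i$ with $N=2,4,\dots,n^2+3n$ form a minimal strong generating set of $\mathcal{H}(n)^{O(n)}$.
\end{corollary}

Next let $\mathcal{V}_c$ be the simple vertex operator algebra of central charge $c$ attached to the Kac--Wang--Yan subalgebra $\widehat{\mathcal{D}}^+$ of the centrally extended Lie algebra of differential operators on the circle.
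For $n\geq1$, $\mathcal{V}_{-n+1/2}$ is isomorphic to the $OSp(1|2n)$-orbifold model of one free fermion and a $\beta\gamma$-system of rank $n$ (\cite{KWY}, see also \cite{Lin16}).
This is $W_1(1|2n)$, and $N_0=4(n+1)^2$.
We obtain the conjecture of \cite{Lin16}.

\begin{corollary}
For every $n\geq1$, $\mathcal{V}_{-n+1/2}$ is of type $\mathcal{W}(2,4,\dots,4n^2+8n+2)$.
\end{corollary}

\begin{remark}
The condition in Theorem \ref{main} (1) holds exactly when the finite dimensional representations of $OSp(p|2q)$ are completely reducible.
Part (2) shows that strong finite generation can fail without this property, even for a simple free field algebra.
For instance, the $OSp(2|2)$-orbifold model of two free bosons and one pair of symplectic fermions needs a generator in every positive even weight.
\end{remark}

\section{Appendix}
Let $h=2$, $r=n+1$ and $N_0=(n+1)(n+2)$.
Define $R_n$ by $\Delta_{n+1}\equiv R_nE_{N_0-2,0}$ modulo $C$.
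By Lemma \ref{key}, \eqref{degone} and Proposition \ref{det} (1),
\[
R_n=\tfrac{N_0}{2}\,\Phi(\Delta_{n+1})=(n+2)!\,\bigl(F(1)+F'(1)\bigr).
\]
The first cases are
\begin{align*}
F(t)&=-\frac18+\frac{t^2}9,&R_1&=\frac54,\\
F(t)&=-\frac1{192}+\frac{7t^2}{1350},&R_2&=\frac{149}{600},\\
F(t)&=\frac{30625-55200t^2+24576t^4}{423360000},&R_3&=-\frac{2419}{705600}.
\end{align*}
These agree with the values computed by Linshaw (\cite{Lin12}, \cite{Lin13}).

\end{document}
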